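\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\Perf}{\mathrm{Perf}^{\leq 0}}
\newcommand{\gen}[1]{\langle #1\rangle^{\leq 0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Supph}{Supph}

\title[Classifying tensor t-structures]{A short proof of the classification of
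compactly generated tensor t-structures on a Noetherian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubey and Sahoo proved that the compactly generated tensor t-structures on the
derived category of a Noetherian scheme are classified by Thomason filtrations,
each aisle being cut out by the supports of cohomology sheaves. We give a short
proof of this theorem from first principles. The classification over Noetherian
rings is not used, and comes out as a special case. The perfect complexes that
the proof requires are constructed directly.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By theorems of Hopkins \cite{Hop87} and Neeman \cite{Nee92}, a thick subcategory
of perfect complexes over a commutative Noetherian ring is determined by the
supports of its objects. Thomason \cite{Tho97} proved the same for quasi-compact
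quasi-separated schemes, where one has to restrict to subcategories that are
tensor ideals.

For the t-structures of \cite{BBD82} the support must be recorded degree by
degree. A finiteness condition is also needed, since Stanley \cite{Sta10} found
a proper class of t-structures on $\D(\Z)$. Alonso, Jerem\'{\i}as and
Saor\'{\i}n \cite{AJS10} classified the compactly generated t-structures over a
Noetherian ring by filtrations of its spectrum, and Hrbek \cite{Hrb20} did so
over any commutative ring. Dubey and Sahoo found the appropriate tensor
condition for schemes and proved the following \cite[Theorem 4.11]{DS23}.

\begin{theorem}
Let $X$ be a Noetherian scheme. The assignment
\[
\phi\longmapsto \CU_\phi=\{E\in\Dqc(X)\mid \Supp H^i(E)\subset\phi(i)
\text{ for all } i\in\Z\}
\]
is a bijection from the Thomason filtrations of $X$ to the aisles of compactly
generated tensor t-structures on $\Dqc(X)$.
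\emph{(The inverse is given in Theorem \ref{main}.)}
\end{theorem}

We know of three proofs. The original one restricts t-structures to affine open
subsets and applies results of \cite{AJS10} and \cite{Hrb20} there. It obtains
enough perfect complexes by adapting the extension theory of Thomason and
Trobaugh \cite{TT90}, first with an ample family of line bundles and then by
homotopy pushouts. Hrbek, Lank and Pizzirani \cite{HLP25} establish a bijection
in much greater generality, again by descending the affine classification of
\cite{Hrb20}. Herbera, Hrbek and Le Gros \cite{HHL26} deduce the theorem from
their classification, by local depth, of the semi-Bousfield classes of objects
of finite Tor-dimension.

The proof given here rests on no other classification, and it never restricts a
t-structure to an open subset or to a local ring. A compactly generated tensor
aisle $\CU$ is contained in $\CU_\phi$, where $\phi$ records the supports of its
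generators. The two are equal once every $A\in\CU_\phi\cap\CU^\perp$ is known to
vanish. The simplification comes from testing $A$ at just one point, a generic
point of its own support. The stalk of $A$ there has torsion cohomology, and
Nakayama's lemma and a Koszul complex show that it is zero. The same Koszul
argument (Lemma \ref{koszul}) drives the construction of perfect complexes.
Besides the basic formalism of $\Dqc(X)$, the only result we quote is that a set
of compact objects generates an aisle. In particular, we assume no theorem on
extending perfect complexes or on approximating by them.

The individual devices are not new. Section \ref{supply} is a shortened form of
the method of \cite[\S 5]{TT90} (see also \cite{BN93,Nee96}), which is the source
of the use of Koszul complexes to extend maps and of the passage from $P$ to
$P\oplus P[1]$. That this method respects upper bounds on cohomology was observed
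in \cite{DS23}. Its outcome, Proposition \ref{enough}, is known
\cite{DS23,HHL26,HLP25} and is close to the approximation theorem of Lipman and
Neeman \cite{LN07}. The vanishing criterion above serves in \cite{DS23} to prove
compact generation, and is verified there by means of the affine theorem.
Coaisles of tensor t-structures are described by internal Hom in
\cite[\S 1]{HHL26}. Splitting a complex over a residue field is an idea familiar
from \cite{Nee92}, and Lemma \ref{local} can be read as a special case of the
depth formulas of Foxby and Iyengar \cite{FI03}. We prove what we need of all
these.

Section \ref{prelim} fixes the terminology and proves the Koszul lemma. In
section \ref{supply} we construct perfect complexes in non-positive degrees. In
section \ref{class} we prove the local vanishing lemma and deduce the theorem.

\section{Preliminaries}\label{prelim}

\subsection*{Convention}
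Rings are commutative and Noetherian, and $X$ is a Noetherian scheme. It need not
be separated or of finite dimension. Subcategories are full and closed under
isomorphism. Tensor products and direct images are derived. The \emph{fibre} of
a map $B\to C$ is the map $A\to B$ in a distinguished triangle
$A\to B\to C\to A[1]$. A map is \emph{invertible over} an open subset $U$ if its
restriction to $U$ is an isomorphism.

\subsection{The derived category}
Let $\Dqc(X)$ be the derived category of complexes of $\CO_X$-modules with
quasi-coherent cohomology. Superscripts, as in $\Dqc^{\leq0}(X)$ or
$\D^{>0}(R)$, give the degrees in which cohomology may be non-zero. We write
$\Perf(X)$ for the perfect complexes in $\Dqc^{\leq0}(X)$; membership in it is a
local condition. The support of a sheaf is the set of points with non-zero stalk,
and $\Supph(E)=\bigcup_n\Supp H^n(E)$.

We use the following standard facts freely; see
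\cite[Tags 06Z0, 08D5, 08EU, 09M1, 08DQ]{Stacks}.

\begin{itemize}
\item[(1)] There is an equivalence $\Dqc(\Spec R)\simeq\D(R)$ respecting
cohomology, tensor products and perfect complexes. The stalk functors
$\Dqc(X)\to\D(\CO_{X,x})$ respect these as well, and commute with coproducts and
with duals of perfect complexes.

\item[(2)] For an open immersion $j\colon V\to X$, the functor
$j_*\colon\Dqc(V)\to\Dqc(X)$ is right adjoint to restriction, with invertible
counit. It commutes with restriction to open subsets of $X$, and there is a
natural isomorphism $j_*(E\otimes F|_V)\cong j_*E\otimes F$ (the projection
formula).

\item[(3)] The compact objects of $\Dqc(X)$ are the perfect complexes. They form
an essentially small category and have bounded coherent cohomology. A perfect
complex $S$ has a dual $S^\vee$, with
$\Hom(E\otimes S,F)\cong\Hom(E,S^\vee\otimes F)$ naturally in $E$ and $F$.
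\end{itemize}

\subsection{Tensor t-structures}
For a class of objects $\CU$, let $\CU^\perp$ consist of the objects that receive
no non-zero map from an object of $\CU$.

\begin{definition}
A subcategory $\CU\subset\Dqc(X)$ is a \emph{preaisle} if it is closed under
$[1]$ and under extensions. A preaisle is \emph{cocomplete} if it is closed under
coproducts, and is a \emph{$\otimes$-preaisle} if
$\Dqc^{\leq0}(X)\otimes\CU\subset\CU$. It is an \emph{aisle} if every object $E$
fits in a distinguished triangle
\[
E'\to E\to A\to E'[1]\qquad\text{with } E'\in\CU,\ A\in\CU^\perp .
\]
A \emph{$\otimes$-aisle} is an aisle that is a $\otimes$-preaisle.
\end{definition}

Aisles correspond to t-structures by $\CU\mapsto(\CU,\CU^\perp[1])$ \cite{KV88}.
The tensor t-structures of \cite{DS23} are by definition those that come from
$\otimes$-aisles. Write $\gen{\CS}$ for the smallest cocomplete preaisle
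containing $\CS$.

\begin{proposition}[{\cite[Appendix]{AJS03}, \cite[Theorem A.7]{KN13}}]
\label{aisle}
If $\CS$ is a set of compact objects, then $\gen{\CS}$ is an aisle.
\end{proposition}

The aisles of this form are called \emph{compactly generated}.

\subsection{Filtrations and supports}

\begin{definition}
A \emph{Thomason filtration} of $X$ is a family $\phi=(\phi(i))_{i\in\Z}$ of
specialization closed subsets with $\phi(i+1)\subset\phi(i)$. Its associated
subcategory $\CU_\phi$ consists of the $E\in\Dqc(X)$ with
$\Supp H^i(E)\subset\phi(i)$ for all $i$. The \emph{graded support} of a class
of objects $\CS$ is given by
\[
\varphi_{\CS}(i)=\bigcup_{S\in\CS}\ \bigcup_{n\geq i}\Supp H^n(S).
\]
\end{definition}

The support of a quasi-coherent sheaf is specialization closed. Hence
$\varphi_\CS$ is a Thomason filtration, and it is the smallest $\phi$ with
$\CS\subset\CU_\phi$. If $\CS$ is closed under $[1]$, the terms with $n=i$
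already give the whole union, so our definition agrees with that of \cite{DS23}
on aisles.

\begin{lemma}\label{preaisle}
For every Thomason filtration $\phi$, the subcategory $\CU_\phi$ is a cocomplete
$\otimes$-preaisle.
\end{lemma}

\begin{proof}
As $\phi$ is decreasing, $E\in\CU_\phi$ if and only if
$E_x\in\D^{<i}(\CO_{X,x})$ for all pairs $(x,i)$ with $x\notin\phi(i)$. Each of
these conditions is preserved by $[1]$, extensions, coproducts, and tensor
products with objects of $\Dqc^{\leq0}(X)$.
\end{proof}

\begin{lemma}\label{koszul}
Let $Z\subset\Spec R$ be closed, let $T\in\D(R)$ satisfy $\Supph(T)\subset Z$,
and let $Q\in\Perf(R)$. Every map $Q\to T$ factors as $Q\to K\to T$, where
$K\in\Perf(R)$, $\Supph(K)\subset Z$, and $H^0(Q)\to H^0(K)$ is surjective.
\end{lemma}

\begin{proof}
Write $Z=V(a_1,\dots,a_r)$. Since $T[a_1^{-1}]=0$, we have
\[
\Hom(Q,T)[a_1^{-1}]\cong H^0\bigl(Q^\vee\otimes T[a_1^{-1}]\bigr)=0 .
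\]
So the given map is killed by some power $a_1^n$, and factors through the cone
$Q_1$ of $a_1^n\colon Q\to Q$. This cone lies in $\Perf(R)$ and is supported in
$\Supph(Q)\cap V(a_1)$. The map $H^0(Q)\to H^0(Q_1)$ is surjective because
$H^1(Q)=0$. Repeat the step with $Q_1\to T$ and $a_2$, and so on, and take
$K=Q_r$.
\end{proof}

\section{A supply of perfect complexes}\label{supply}

The goal of this section is Proposition \ref{enough}. Nothing else from it is
used later.

\subsection{Extending over an affine scheme}
Let $V=\Spec R$ and let $w\colon W\to V$ be the inclusion of an open subset.

\begin{lemma}\label{maps}
Let $Q\in\Perf(V)$, $M\in\Dqc(V)$ and $f\colon Q|_W\to M|_W$. There are
$Q'\in\Perf(V)$ and maps $u\colon Q'\to Q$ and $g\colon Q'\to M$ such that $u$
is invertible over $W$ and $g|_W=f\circ u|_W$.
\end{lemma}

\begin{proof}
Let $\tilde f\colon Q\to w_*(M|_W)$ be adjoint to $f$. The cone $T$ of the unit
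$\eta\colon M\to w_*(M|_W)$ is supported in $Z=V\setminus W$. Factor the
composite $Q\to w_*(M|_W)\to T$ through a map $Q\to K$ as in Lemma \ref{koszul},
and let $u\colon Q'\to Q$ be the fibre of $Q\to K$. Then $Q'\in\Perf(V)$ because
$H^0(Q)\to H^0(K)$ is surjective, and $u$ is invertible over $W$ because
$K|_W=0$. The map $\tilde f u$ becomes zero in $T$, so $\tilde f u=\eta g$ for
some $g$. By adjunction, this says that $f\circ u|_W=g|_W$.
\end{proof}

\begin{lemma}\label{objects}
Let $M\in\Dqc(V)$ with $M|_W\in\Perf(W)$. There are $Q\in\Perf(V)$ and a map
$Q\to M\oplus M[1]$ that is invertible over $W$.
\end{lemma}

\begin{proof}
Put $P=M|_W$. Represent the standard truncation $\tau^{\leq0}M$ by a complex $F$
of free $R$-modules in degrees $\leq0$, so that $F|_W\cong P$, and fix a basis in
each degree. Since $F$ is bounded above, it is the directed union of those
subcomplexes $F_\lambda$ that are spanned by finitely many basis elements.

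Let $N$ be a complex of $R$-modules representing $w_*(P^\vee)$. For $G$ a bounded
above complex of free modules, the projection formula gives a natural isomorphism
\[
\Hom(P,G|_W)\cong H^0(N\otimes_R G).
\]
The tensor product here is the ordinary one, so the right side commutes with
directed unions. Hence the isomorphism $P\to F|_W$ factors through some
$F_\lambda|_W$, and therefore $F_\lambda|_W\cong P\oplus B$ for some $B$.

The endomorphism $0\oplus\mathrm{id}_B$ of $F_\lambda|_W$ has cone
$P\oplus P[1]$. Applied to this endomorphism, Lemma \ref{maps} gives a map
$g\colon Q'\to F_\lambda$ whose cone $C$ lies in $\Perf(V)$ and satisfies
$C|_W\cong(M\oplus M[1])|_W$. Apply Lemma \ref{maps} once more, to this last
isomorphism.
\end{proof}

\subsection{Without the affine condition}
To avoid gluing, we start from a complex defined on all of $X$ and alter it on
one open subset at a time.

\begin{lemma}\label{modify}
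Let $j\colon V\to X$ be an open immersion, $E\in\Dqc(X)$, and $f\colon Q\to E|_V$
a map in $\Dqc(V)$. There are a map $g\colon E'\to E$ in $\Dqc(X)$ and an
isomorphism $E'|_V\cong Q$ identifying $g|_V$ with $f$. Moreover, $g$ is
invertible over every open $U\subset X$ such that $f$ is invertible over
$U\cap V$.
\end{lemma}

\begin{proof}
Let $c\colon E|_V\to C$ be the map to the cone of $f$, and let $g$ be the fibre
of the adjoint map $E\to j_*C$. The adjoint map restricts to $c$ on $V$, which
gives the first claim. If $C|_{U\cap V}=0$ then $(j_*C)|_U=0$, which gives the
second.
\end{proof}

\begin{lemma}\label{global}
Let $U\subset X$ be open and let $E\in\Dqc(X)$ with $E|_U\in\Perf(U)$. There are
$P\in\Perf(X)$ and a map $P\to E$ such that $H^0(P)\to H^0(E)$ is invertible over
$U$ and $\Supph(P|_U)=\Supph(E|_U)$.
\end{lemma}

\begin{proof}
We use induction on the number of affine open subsets needed to cover
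$X\setminus U$. If $U=X$, take $P=E$. Otherwise let $V$ be a member of a shortest
such cover. Apply Lemma \ref{objects} to $M=E|_V$ and $W=U\cap V$, and then
Lemma \ref{modify} to the resulting map. We get a map $E'\to E\oplus E[1]$ that
is invertible over $U$, with $E'|_V\in\Perf(V)$. Thus
$E'|_{U\cup V}\in\Perf(U\cup V)$, and the induction hypothesis for $U\cup V$
provides $P\to E'$.

The composite $P\to E'\to E\oplus E[1]\to E$ has the required properties. Indeed,
$E\oplus E[1]$ and $E$ have the same support, and the projection induces an
isomorphism on $H^0$ over $U$ because $H^1(E)|_U=0$.
\end{proof}

\begin{proposition}\label{enough}
Let $X$ be a Noetherian scheme.
\begin{itemize}
\item[(1)] $\Perf(X)^\perp\subset\Dqc^{>0}(X)$.
\item[(2)] For each $x\in X$ there is $P\in\Perf(X)$ with $x\in\Supp H^0(P)$ and
$\Supph(P)\subset\overline{\{x\}}$.
\end{itemize}
\end{proposition}

\begin{proof}
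(1) Suppose that $H^i(F)\neq0$ for some $i\leq0$. On some affine open $V$ there
is a map $\CO_V\to F[i]|_V$ that is non-zero on $H^0$. By Lemma \ref{modify} it
is the restriction of a map $E\to F[i]$. Lemma \ref{global}, with $U=V$, gives
$P\in\Perf(X)$ and a composite $P\to E\to F[i]$ that is non-zero on $H^0$. So
$F$ receives a non-zero map from $P[-i]\in\Perf(X)$.

(2) Let $j\colon V\to X$ be an affine open neighbourhood of $x$, and let
$K\in\Perf(V)$ be the Koszul complex on generators of the prime ideal of $x$.
Then $\Supp H^0(K)=\Supph(K)=\overline{\{x\}}\cap V$. The complex $E=j_*K$
restricts to $K$ on $V$ and to zero on $X\setminus\overline{\{x\}}$. Apply
Lemma \ref{global} to $E$ and the union $U$ of these two open subsets.
\end{proof}

\section{The classification theorem}\label{class}

\subsection{A vanishing lemma over local rings}
No boundedness is assumed of the complex $M$ below.

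\begin{lemma}\label{local}
Let $(R,\m,k)$ be a Noetherian local ring, $S$ a perfect complex over $R$, and
$M\in\D(R)$. Assume that $\Supph(M)\subset\{\m\}$ and
$S^\vee\otimes M\in\D^{>0}(R)$. If $H^n(S)\neq0$, then $H^i(M)=0$ for all
$i\leq n$.
\end{lemma}

\begin{proof}
We may take $n$ maximal with $H^n(S)\neq0$. Then
$H^n(k\otimes S)\cong H^n(S)/\m H^n(S)$ is non-zero by Nakayama's lemma. As
$k\otimes S$ is a complex of $k$-vector spaces, it has $k[-n]$ as a direct
summand. For $t\geq0$ we have
\[
\Hom(k[t]\otimes S,M)\cong\Hom(k[t],S^\vee\otimes M)=0 .
\]
Passing to the summand $k[t-n]$, we obtain
\begin{equation}\label{ext}
\Hom(k,M[l])=0\qquad\text{for all } l\leq n .
\end{equation}

Now let $i\leq n$. An element of $H^i(M)$ is a map $R\to M[i]$. By
Lemma \ref{koszul} it factors through some $K\in\Perf(R)$ supported in $\{\m\}$.
The total cohomology of $K$ has finite length, so $K$ is a finite iterated
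extension of objects $k[t]$ with $t\geq0$. By \eqref{ext}, applied with $l=i-t$,
we get $\Hom(K,M[i])=0$. So the element is zero.
\end{proof}

\subsection{The classification for Noetherian schemes}
Both halves of the theorem follow from the next statement.

\begin{proposition}\label{key}
Let $\CS$ be a set of perfect complexes on $X$, and put $\CU=\gen{\CS}$ and
$\phi=\varphi_\CS$. If $\Perf(X)\otimes\CS\subset\CU$, then $\CU=\CU_\phi$.
\end{proposition}

\begin{proof}
Since $\CS\subset\CU_\phi$, Lemma \ref{preaisle} gives $\CU\subset\CU_\phi$.
Conversely, let $E\in\CU_\phi$. By Proposition \ref{aisle} there is a triangle
$E'\to E\to A\to E'[1]$ with $E'\in\CU$ and $A\in\CU^\perp$. It suffices to show
that $A=0$.

As $E$ and $E'[1]$ lie in $\CU_\phi$, so does $A$. For $S\in\CS$ and
$P\in\Perf(X)$ we have $\Hom(P,S^\vee\otimes A)\cong\Hom(P\otimes S,A)=0$. Hence,
by Proposition \ref{enough}(1),
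\begin{equation}\label{positive}
S^\vee\otimes A\in\Dqc^{>0}(X)\qquad\text{for all } S\in\CS .
\end{equation}

Suppose that $A\neq0$. Noetherian local rings have finite dimension, so we can
choose $x\in\Supph(A)$ with $\dim\CO_{X,x}$ finite and minimal. The localization
of $A_x$ at a non-maximal prime is the stalk of $A$ at a point whose local ring
has smaller dimension, and so it is zero. Thus $A_x$ is supported at the maximal
ideal. Choose $i$ with $H^i(A_x)\neq0$. Since $A\in\CU_\phi$ we have
$x\in\phi(i)$, which means that $H^n(S_x)\neq0$ for some $S\in\CS$ and some
$n\geq i$. By \eqref{positive}, Lemma \ref{local} applies to $S_x$ and $A_x$. It
gives $H^i(A_x)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Noetherian scheme. The assignments $\phi\mapsto\CU_\phi$ and
$\CU\mapsto\varphi_\CU$ are mutually inverse bijections between the Thomason
filtrations of $X$ and the compactly generated $\otimes$-aisles of $\Dqc(X)$.
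\end{theorem}

\begin{proof}
Let $\phi$ be a Thomason filtration, and let $\CS$ be a set of representatives
for the isomorphism classes of perfect complexes in $\CU_\phi$. For every $i$,
\[
\varphi_\CS(i)\subset\varphi_{\CU_\phi}(i)\subset\phi(i).
\]
Given $x\in\phi(i)$, take $P$ as in Proposition \ref{enough}(2). The cohomology
of $P[-i]$ lies in degrees $\leq i$ and is supported in
$\overline{\{x\}}\subset\phi(i)$, so $P[-i]\in\CU_\phi$. As
$x\in\Supp H^i(P[-i])$, we get $x\in\varphi_\CS(i)$. Therefore
$\varphi_\CS=\varphi_{\CU_\phi}=\phi$. By Lemma \ref{preaisle}, every object of
$\Perf(X)\otimes\CS$ is isomorphic to one in $\CS$, so Proposition \ref{key}
gives $\CU_\phi=\gen{\CS}$. By Proposition \ref{aisle} and Lemma \ref{preaisle},
$\CU_\phi$ is a compactly generated $\otimes$-aisle, and we have seen that its
graded support is $\phi$.

Conversely, let $\CU=\gen{\CS}$ be a $\otimes$-aisle, where $\CS$ is a set of
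perfect complexes. Proposition \ref{key} shows that $\CU=\CU_\phi$ for the
Thomason filtration $\phi=\varphi_\CS$. By the first part, $\phi=\varphi_\CU$.
\end{proof}

\begin{remark}
For any set $\CS$ of perfect complexes, the smallest cocomplete
$\otimes$-preaisle containing $\CS$ is $\CU_{\varphi_\CS}$. To see this, apply
Proposition \ref{key} to a set of representatives of $\Perf(X)\otimes\CS$, which
has the same graded support as $\CS$ by Lemma \ref{preaisle}. So the theorem is
unchanged if compact generation is understood in this tensor sense.
\end{remark}

\begin{remark}
For $X=\Spec R$, Proposition \ref{enough} is immediate from the shifts of $R$
and the Koszul complexes. Moreover, every aisle is then a $\otimes$-aisle, because
$\D^{\leq0}(R)=\gen{R}$. Sections \ref{prelim} and \ref{class} alone therefore
prove the classification of compactly generated t-structures on $\D(R)$ from
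\cite[Theorem 3.11]{AJS10}.
\end{remark}

\end{document}
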